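# Noise-Induced Phase Separation: Results beyond Mean Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the conserved Ginzburg–Landau lattice model with spatially correlated multiplicative noise in two and three dimensions, without any closure approximation. For strong spatial coupling we prove that the noise separates the field into two phases, uniformly in the system size, and we locate the critical point. For sizes proportional to the interface width we obtain the stationary distribution to exponential accuracy, and with it the coexistence line and the surface tension. We also compute the first correction in the inverse coupling, which differs from the mean-field one.

PACS: 05.40.-a, 64.60.-i

## I. Introduction

External fluctuations can create order, both in systems with few degrees of freedom [1] and in extended media [2,3]. When the order parameter is conserved, a fluctuating control parameter can demix a system that would otherwise stay homogeneous [4]. Such a system violates detailed balance, and its stationary distribution is not known.

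The effect was predicted by linear stability analysis [4]. Ibañes, García-Ojalvo, Toral and Sancho [5] then obtained a phase diagram from a mean-field theory with a constant effective field. Later work studied domain growth [6] and applied the mean-field method to irradiated alloys [7]. Exact stationary distributions are known for a different family, in which noise and mobility are matched [8]. To our knowledge, the model of Refs. [4,5] has not been analyzed without linearization or closure. Among rigorous methods, the Freidlin–Wentzell theory [9] has been adapted to lattice systems with several steady states, assuming finitely many of them up to translations [10]. In infinite volume, the homogeneous invariant measures of certain deterministic gradient systems are known to be supported on steady states [11], but unstable ones are not excluded.

Our aim is to determine the stationary state of the complete model when the coupling $D$ is large. We prove three results.

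1. For sizes proportional to $\sqrt D$, the stationary distribution is governed by an explicit free energy. This fixes the coexistence rule and disproves the rule suggested in Ref. [5] for asymmetric models.
2. For arbitrarily large sizes, the field avoids the whole spinodal interval of that free energy.
3. The first correction in $1/D$ can be computed exactly, and mean-field theory does not reproduce it.

Section II defines the model and collects some estimates. Section III derives the stationary distribution, Section IV treats the thermodynamic limit, and Section V computes the correction. Section VI gives the conclusions and the limits of the results.

## II. Conserved dynamical model

Consider a periodic lattice of $N=L^d$ sites, $d=2$ or $3$, with discrete Laplacian $\tilde D$. The field obeys the Stratonovich equation

$$
\dot\phi_i=-\sum_j\tilde D_{ij}\Big[a\phi_j-\phi_j^3+\frac{D}{2d}(\tilde D\phi)_j+g(\phi_j)\xi_j\Big]+\eta_i ,\tag{1}
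$$

with $g(\phi)=\phi+b$. The model of Ref. [5] has $b=0$. The noises are independent centered Gaussians with

$$
\langle\eta_i(t)\eta_j(t')\rangle=-2\varepsilon\tilde D_{ij}\delta(t-t'),\qquad
\langle\xi_i(t)\xi_j(t')\rangle=2\sigma^2c_{i-j}\delta(t-t').
$$

We assume that $\varepsilon>0$, that the matrix $c$ has eigenvalues in a fixed interval $[0,\bar c]$, and that it takes the value $c_1$ on all nearest-neighbor pairs. The spatial mean $\phi_0$ of the field is conserved.

In the Itô form, Eq. (1) acquires the drift $\sigma^2\tilde D[c_1\tilde D\phi-2d(c_0-c_1)\phi]$. This leads to the renormalized coefficients of the linear theory [4,5] and to an effective potential:

$$
\alpha=a+2d\sigma^2(c_0-c_1),\qquad \ell^2=\frac D{2d}-\sigma^2c_1,\qquad W(\phi)=-\frac\alpha2\phi^2+\frac14\phi^4 .\tag{2}
$$

Strong coupling means $\ell\to\infty$. The parameters $a,c_0,c_1$ may vary along the limit, provided that they converge.

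We measure lengths in units of $\ell$ and times in units of $\ell^2$, so the torus has side $\Lambda=L/\ell$. Let $A=-\ell^2\tilde D$, let $\nabla$ be the corresponding lattice gradient, and put

$$
\int f=\ell^{-d}\sum_if_i,\qquad (f,f')=\int ff',\qquad \|f\|^2=(f,f),\qquad \|f\|_{-1}^2=(f,A^{-1}f).
$$

The last norm applies to fields of zero mean. Equation (1) becomes

$$
d\phi=-A\mu(\phi)\,dt+dM^{\rm a}+dM^{\rm m},\qquad \mu(\phi)=A\phi+W'(\phi).\tag{3}
$$

Here $\mu$ is the functional derivative of

$$
F(\phi)=\int\Big[\frac12|\nabla\phi|^2+W(\phi)\Big].
$$

The martingales $(f,M^{\rm a})$ and $(f,M^{\rm m})$ come from the additive and multiplicative noises. Their quadratic variations grow at the rates

$$
2\varepsilon\ell^{-d}\|\nabla f\|^2\qquad\text{and}\qquad 2\sigma^2\ell^{-d-2}(gAf,\,c\,gAf).\tag{4}
$$

Throughout, $C$ denotes constants independent of $\ell$ and $L$. They may depend on $\Lambda$ only where $\Lambda$ is held fixed.

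Itô's formula for $\mathcal E=\frac12\|\phi-\phi_0\|_{-1}^2$ has a second-order term bounded by $C\int(1+\phi^2)$. Hence

$$
d\mathcal E\le\Big[-\|\nabla\phi\|^2-\frac12\int\phi^4+C\Lambda^d\Big]dt+dm,\tag{5}
$$

where the martingale $m$ has quadratic variation rate at most $C\ell^{-d}[\mathcal E+\ell^{-2}\int(1+\phi^4)]$. The noise is nondegenerate at fixed $\phi_0$, so there is a unique stationary distribution [12]. It is translation invariant, and at every site

$$
\langle\phi^4+|\nabla\phi|^2\rangle\le C.\tag{6}
$$

For two fields of equal mean and difference $w=u-u'$ we shall often use

$$
(\mu(u)-\mu(u'),w)\ge\|\nabla w\|^2+\frac14\int w^4-\alpha\|w\|^2,\qquad \|w\|^2\le\|\nabla w\|\,\|w\|_{-1}.\tag{7}
$$

In particular, the left side of the first inequality is at least $-\frac{\alpha^2}4\|w\|_{-1}^2$.

Following Da Prato and Debussche [13], we isolate the fast fluctuations. For $r>0$ let $z$ be the stationary zero-mean solution of

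$$
dz=-A(A+r)z\,dt+dM^{\rm a}+dM^{\rm m}.
$$

The noise terms are those of Eq. (3), so $\phi-z$ is differentiable in time. Let $\omega_k$ be the eigenvalues of $-\tilde D$. Let $\Gamma_k\in[0,\bar c\langle g^2\rangle]$ be those of the matrix $c_{i-j}\langle g(\phi_i)g(\phi_j)\rangle$. Then

$$
\langle z^2\rangle=\frac1N\sum_{k\ne0}\frac{\varepsilon+\sigma^2\omega_k\Gamma_k}{r+\ell^2\omega_k}.\tag{8}
$$

By the Burkholder and Minkowski inequalities, $\langle z^4\rangle^{1/2}$ is bounded by $C$ times the same sum with $\Gamma_k$ replaced by $\bar c\langle g^4\rangle^{1/2}$. Using Eq. (6),

$$
\langle z^4\rangle\le C\delta^2,\qquad \langle|\nabla z|^2\rangle\le C,\qquad
\delta=\begin{cases}\ell^{-2}\ln\ell,&d=2,\\ \ell^{-2},&d=3.\end{cases}\tag{9}
$$

## III. Stationary distribution for conserved dynamics

In this Section $\Lambda$ is fixed and $\ell\to\infty$. Lattice fields are regarded as step functions on the torus, in the space $H^{-2}$ with mean $\phi_0$. We use $F$, $\mu$ and the norms also for their continuum versions, and set $J=(F-\min F)/\varepsilon$.

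### A. Deterministic dynamics

We first consider the Cahn–Hilliard equation with a square-integrable control $\zeta$,

$$
\dot u=\Delta\mu(u)+\sqrt{2\varepsilon}\,\nabla\cdot\zeta .\tag{10}
$$

For $u(0)\in H^{-1}$ there is a solution with $\int_0^T\!\int(|\nabla u|^2+u^4)<\infty$, and it is unique by Eq. (7). Its action is the least value of $\frac12\int_0^T\|\zeta\|^2dt$ that produces it:

$$
S_T(u)=\frac1{4\varepsilon}\int_0^T\|\dot u-\Delta\mu\|_{-1}^2\,dt .
$$

For $u(0)\in H^1$, the usual energy estimates [14] give $\dot u\in L^2_tH^{-1}$, $\mu\in L^2_tH^1$ and $\dot F=(\mu,\dot u)$. Expanding the square,

$$
4\varepsilon S_T=\int_0^T\big(\|\dot u\|_{-1}^2+\|\nabla\mu\|^2\big)dt+2F(u(T))-2F(u(0)).\tag{11}
$$

It follows that $F$ rises by at most $\varepsilon S_T$ along the path. Let $Q(u,v)$ be the infimum of the action over all paths from $u$ to $v$, of any duration. Reversing time in Eq. (11) gives

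$$
J(u)+Q(u,v)=J(v)+Q(v,u),\qquad u,v\in H^1.\tag{12}
$$

Let $\mathcal C$ be the set of steady states, on which $\mu$ is constant. It is compact in $H^1$, by the identity $(u-\phi_0,\mu)=0$ and elliptic regularity. We need three properties.

**(a) Steering.** Given a path $u$, start a second path $u'$ with the same control. Add the force $-[\alpha^2/4+(1-t)^{-1}]w$, where $w=u'-u$, as in coupling by change of measure [15]. By Eq. (7), $\|w(t)\|_{-1}\le(1-t)\|w(0)\|_{-1}$. The paths therefore meet at $t=1$, and the added force is at most $C\|w(0)\|_{-1}$. Consequently, for $\bar u\in\mathcal C$, $v\in H^1$ and $T\ge1$,

$$
Q(v,\bar u)\le C\|v-\bar u\|_{-1}^2,\qquad
Q(\bar u,u(T))^{1/2}\le S_T(u)^{1/2}+C\|u(0)-\bar u\|_{-1}.\tag{13}
$$

**(b) Approach to $\mathcal C$.** Suppose that $F(u(0))$ and $S_T(u)$ are bounded. If $T$ is large, Eq. (11) gives a unit interval $[n,n+1]$, with integer $1\le n\le T-1$, on which $\|\dot u\|_{-1}^2+\|\nabla\mu\|^2$ has a small integral. Fields with bounded $F$ and $\|\nabla\mu\|\to0$ accumulate only on $\mathcal C$. Hence the $H^{-1}$ distance from $u(n)$ to $\mathcal C$ tends to zero as $T\to\infty$, uniformly over such paths.

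**(c) Structure of $\mathcal C$.** The functional $F$ is uniformly convex in the Fourier modes with $|k|^2>|\alpha|+1$. Minimizing over them expresses these modes as analytic functions of the finitely many others, by the implicit function theorem. Thus $\mathcal C$ is an analytic image of a compact real-analytic subset of some $\mathbb R^n$. Such a set is a finite union of connected analytic manifolds [16]. A function $U$ that obeys $|U(\bar u)-U(\bar v)|\le C\|\bar u-\bar v\|_{-1}^2$ has zero derivative along each of them. It therefore takes finitely many values on $\mathcal C$.

### B. Fluctuating trajectories

By Eq. (5), the generator maps $e^{\ell^d\mathcal E}$ to at most $\ell^d(C-\mathcal E)e^{\ell^d\mathcal E}$. Therefore

$$
\langle e^{\ell^d\mathcal E}\rangle\le Ce^{C\ell^d}.\tag{14}
$$

Bounded sets of $H^{-1}$ are precompact in $H^{-2}$, so the stationary distributions are exponentially tight. Every subsequence then has a further one that satisfies a large deviation principle with speed $\ell^d$ and some good rate function $I$ [17]. We fix such a subsequence and will show that $I=J$.

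Write the noises as

$$
dM^{\rm a}=\sqrt{2\varepsilon}\,\ell^{-d/2}\,\nabla\cdot\Pi\,dB,\qquad
dM^{\rm m}=\sqrt2\,\sigma\ell^{-d/2-1}A\,(g\,c^{1/2}\Pi\,dB'),
$$

where $B,B'$ are cylindrical Wiener processes and $\Pi$ averages over lattice cells. Take initial fields that converge in $H^{-2}$ and have bounded $\mathcal E$.

The criterion of Budhiraja and Dupuis [18] gives a large deviation principle in $C([0,T];H^{-2})$, with rate $S_T$, under two conditions:

- The solutions of Eq. (10) with controls in a ball of $L^2$ form a compact set.
- Shift $dB,dB'$ by $\ell^{d/2}\zeta\,dt$ and $\ell^{d/2}\zeta'dt$, where the controls are adapted, bounded in $L^2$ and convergent in law for the weak topology. Then the lattice solution converges in law to the solution of Eq. (10) with the limit of $\zeta$.

The controls add at most $\frac14\int\phi^4+C(1+\|\zeta\|^2+\|\zeta'\|^2)$ to the drift in Eq. (5). Hence $\sup_t\mathcal E$ and $\int_0^T\!\int(|\nabla\phi|^2+\phi^4)$ have bounded means. Against a smooth test function, the drift is bounded in $L^{4/3}(0,T)$, while the martingales and the term containing $\zeta'$ tend to zero.

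The paths are therefore tight in $C([0,T];H^{-2})$. Interpolating with the bounds just obtained, they are also tight in $L^3$ of space and time. We can thus pass to the limit in $\phi^3$, and every limit is the unique solution of Eq. (10). This proves the second condition. The same argument without noise proves the first.

The principle holds for every such sequence of initial fields, and Eq. (14) controls large $\mathcal E$. Conditioning on the initial field, the stationary trajectories obey a large deviation principle with rate $I(u(0))+S_T(u)$. Stationarity then implies

$$
I(v)=\min\{I(u(0))+S_T(u):\ u(T)=v\}.\tag{15}
$$

A bound on $I(v)$ gives a bound on $F(v)$. Indeed, for the minimizing path with $T=1$, Eq. (14) bounds $\|u(0)\|_{-1}$. The noiseless form of Eq. (5), with the control included, then bounds $F$ at some intermediate time. After that time $F$ rises by at most $\varepsilon S_1$.

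### C. Noise-induced phase separation

Put $U=I-J$. By Eq. (15), $I(u)\le I(v)+Q(v,u)$. With Eq. (12) this reads

$$
U(u)\le U(v)+Q(u,v).\tag{16}
$$

The function $I$ vanishes somewhere, so by Eq. (13) it is finite on $\mathcal C$. By Eqs. (13) and (16) and property (c), $U$ is continuous on $\mathcal C$ and takes finitely many values there.

Suppose that $U$ is not constant on $\mathcal C$. Let $\mathcal C_1$ be the part of $\mathcal C$ where it is smallest and $\mathcal C_2$ the rest, and define

$$
\beta_{ij}=\inf\{I(\bar u)+Q(\bar u,\bar v):\ \bar u\in\mathcal C_i,\ \bar v\in\mathcal C_j\}.
$$

Equation (12) gives $\beta_{21}>\beta_{12}$. We show that this violates the balance of probability flux.

Let $O_1,O_2$ be small disjoint open neighborhoods of $\mathcal C_1,\mathcal C_2$, and observe the process at integer times. Let $p_{ij}$ be the probability that $\phi(0)\in O_i$ and that the next visit to $O_1\cup O_2$ is in $O_j$. The two kinds of transition alternate, so $p_{12}=p_{21}$.

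On the one hand, $P(\phi(0)\in O_1,\phi(n)\in O_2)\le np_{12}$ for every $n$. Hence $\liminf\ell^{-d}\ln p_{12}\ge-\beta_{12}$. On the other hand,

$$
p_{21}\le\sum_{n=1}^TP(\phi(0)\in O_2,\phi(n)\in O_1)+P(\phi(n)\notin O_1\cup O_2\text{ for }1\le n\le T).
$$

By property (b), the last term has rate at least $\beta_{21}$ when $T$ is large. There must therefore be a path from $\overline O_2$ to $\overline O_1$, of duration at least one, with $I(u(0))+S\le\beta_{12}$.

Now shrink the neighborhoods. The end points are bounded in $H^1$, so along a subsequence they converge in $H^{-1}$ to points of $\mathcal C_2$ and $\mathcal C_1$. Lower semicontinuity of $I$ and Eq. (13) give $\beta_{21}\le\beta_{12}$, a contradiction. Thus $U$ equals a constant $U_*$ on $\mathcal C$.

Take any $v\in H^1$. By (a) and (b) applied to the uncontrolled path, $Q(v,\bar u)=0$ for some $\bar u\in\mathcal C$. So $U(v)\le U_*$ by Eq. (16).

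For the opposite inequality, apply (b) to the minimizer in Eq. (15). It satisfies $I(v)\ge I(u(n))+S_{[n,T]}(u)$. Letting $T\to\infty$ and using Eq. (13), we find $\bar u\in\mathcal C$ with

$$
I(v)\ge I(\bar u)+Q(\bar u,v)\ge U_*+J(v).
$$

Outside $H^1$ both $I$ and $J$ are infinite. Both have minimum zero, so $U_*=0$ and $I=J$ along every subsequence.

**Result 1.** *For every fixed $\Lambda$, the stationary distribution of Eq. (1) satisfies a large deviation principle in $H^{-2}$ as $\ell\to\infty$:*

$$
P_{\rm st}[\phi\approx u]\asymp\exp\Big\{-\frac{\ell^d}{\varepsilon}\,[F(u)-\min F]\Big\}.\tag{17}
$$

By Eq. (6), the field also approaches the set of minimizers of $F$ in $L^2$, in probability. There are two cases.

- If $\alpha\le\phi_0^2$, the tangent to $W$ at $\phi_0$ lies below $W$. The homogeneous state is then the only minimizer.
- If $\alpha>\phi_0^2$, Modica's theorem [19] applies as $\Lambda\to\infty$. On the scale of the torus, minimizers converge along subsequences to two macroscopic phases $\pm\sqrt\alpha$. Their volumes obey the lever rule and their interface has least area. The surface tension is $\int_{-\sqrt\alpha}^{\sqrt\alpha}\sqrt{2[W(u)-W(\sqrt\alpha)]}\,du=\frac{2\sqrt2}3\alpha^{3/2}$.

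This proves the line $a_T=\phi_0^2-2d\sigma^2(c_0-c_1)$ predicted in Ref. [5], and shows that coexistence follows the common tangent of $W$.

For asymmetric models, Ref. [5] suggested instead that the two phases $m_1,m_2$ have equal values of $P_{\rm st}(m,m,h)$, the mean-field density evaluated at its own mean. For white noise and large $D$, that density is Gaussian with variance $[\varepsilon+2d\sigma^2g(m)^2]/D$. The suggested rule therefore gives $m_1+m_2=-2b$. Equation (17) gives $m_1+m_2=0$ for every $b$, so the rule fails when $b\ne0$.

## IV. Thermodynamic limit

We now let $\ell\to\infty$ and $\Lambda\to\infty$ with no relation between them. Large fluctuations then occur somewhere in the system, and Section III does not apply. We show instead that the stationary field is locally almost at rest, and that this is incompatible with a local instability.

### A. Slow evolution

Take $r=1$ in the definition of $z$. We introduce a field $\psi$, of mean $\phi_0$, that is driven towards $\phi-z$ by a feedback [20]:

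$$
\dot\psi=-A\mu(\psi)+\gamma w,\qquad w=\phi-z-\psi .
$$

For a large constant $\gamma$, this equation is a strict contraction in $\|\cdot\|_{-1}$ by Eq. (7). Starting it in the remote past gives a stationary, adapted, translation-invariant solution. We have

$$
\frac12\frac d{dt}\|w\|_{-1}^2=-\gamma\|w\|_{-1}^2-\|\nabla w\|^2+\alpha\|w\|^2+(\alpha+1)(z,w)-(\phi^3-\psi^3,w).
$$

Put $y=\phi-\psi=w+z$. Then $\phi^3-\psi^3=qy$, where $q=3\phi^2-3\phi y+y^2$ lies between two positive multiples of $\phi^2+y^2$. Hence

$$
(\phi^3-\psi^3)w\ge\frac12q\,(y^2-z^2)\ge C^{-1}y^4-C(\phi^2z^2+z^4).
$$

Averaging, and using Eqs. (6), (7) and (9) with $\gamma$ large,

$$
\langle y^2+y^4+|\nabla w|^2\rangle+\Lambda^{-d}\langle\|w\|_{-1}^2\rangle\le C\delta.\tag{18}
$$

Next, $\dot F(\psi)=-\|\nabla\mu(\psi)\|^2+\gamma(\mu(\psi),w)$ has zero mean. By the Cauchy–Schwarz inequality,

$$
\langle|\nabla\mu(\psi)|^2\rangle\le C\delta.\tag{19}
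$$

The increment $Y=\psi(t)-\psi(0)$ therefore satisfies $\langle\|Y\|_{-1}^2\rangle\le Ct^2\delta\Lambda^d$. Apply Eq. (7) to $\psi(t)$ and $\psi(0)$, and bound its left side by $\|\nabla\mu(\psi(t))-\nabla\mu(\psi(0))\|\,\|Y\|_{-1}$. This gives

$$
\langle Y^2+Y^4\rangle\le C(1+t^2)\delta.\tag{20}
$$

Write $\mu(\psi(0))=h+\tilde\mu(x)$, where $h$ is the value at the origin. Summing Eq. (19) along a lattice path gives $\langle\tilde\mu(x)^2\rangle\le C|x|^2\delta$. Testing against a smooth bump function gives $\langle|h|\rangle\le C$.

Fix a large $K$, with $W''\ge1$ outside $(-K,K)$, and let $\Omega$ be the event $|h|\le W'(K)$. From here on constants may depend on $K$. Let $p$ be $\psi(0)$ truncated to $[-K,K]$, and put $n=|\psi(0)-p|$. Since $n$ is a convex function of $\psi(0)$, on $\Omega$ we have

$$
An+n+n^3\le|\tilde\mu| .
$$

Set

$$
T=\ln^2\ell,\qquad R=\ln^3\ell,\qquad \theta(x)=e^{-|x|/R},
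$$

where $|x|$ is the distance on the torus. Summation by parts gives $(\theta n,An)\ge-CR^{-2}\int\theta n^2$. Multiplying the inequality for $n$ by $\theta n$ then yields $\int\theta(n^2+n^4)\le C\int\theta\tilde\mu^2$ on $\Omega$. Together with Eqs. (18) and (20), this shows that $X(t)=\phi(t)-p$ obeys

$$
\Big\langle 1_\Omega\int\theta\,(X^2+X^4)\Big\rangle\le\delta\,(\ln\ell)^C,\qquad 0\le t\le T.\tag{21}
$$

### B. Local stability

In terms of $X$, Eq. (3) reads

$$
dX=-A[\mu(p)+HX+3pX^2+X^3]\,dt+dM^{\rm a}+dM^{\rm m},\qquad H=A+W''(p).
$$

Fix a smooth compactly supported function $f$ and a number $\nu>0$. Let $\Omega'$ be the part of $\Omega$ where $(Af,HAf)\le-\nu$. This event is determined at time zero. We show that its probability tends to zero, because the additive noise would excite the unstable direction. The mechanism is familiar in finite dimension [21].

Put $f_s=e^{-sHA}f$. Then $A^{1/2}f_s=e^{-s\mathcal S}A^{1/2}f$, where $\mathcal S=A^{1/2}HA^{1/2}$ is symmetric and bounded below by $-C$. On $\Omega'$, Jensen's inequality for the spectral measure of $\mathcal S$ gives

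$$
\Sigma^2\equiv\int_0^T\|\nabla f_s\|^2ds\ge C^{-1}e^{T/C}.
$$

Thus $\Sigma$ exceeds every power of $\ell$. We now bound $\chi=Af_s$ pointwise in two ways.

First, let $1\le s\le T$. The spectral theorem bounds the norms of $A^{1/2}f_s$ and $\mathcal SA^{1/2}f_s$ by $C\|\nabla f_{s'}\|$ for every $s'\in[s-1,s-\frac12]$. Hence

$$
\|\nabla f_s\|+\|\nabla H\chi\|\le C\Sigma,\qquad (\chi,H\chi)\le C\Sigma^2 .
$$

Since $W''(p)$ is bounded and $\|\chi\|^2\le\|\nabla f_s\|\,\|\nabla\chi\|$, we get $\|\chi\|+\|\nabla\chi\|\le C\Sigma$. From $(A\chi,H\chi)\le\|\nabla\chi\|\,\|\nabla H\chi\|$ we then get $\|A\chi\|\le C\Sigma$. For $d\le3$, the Sobolev inequality gives $|\chi|\le C\Sigma$.

Second, take a weight $\rho$ comparable to $e^{|x|}$, with first and second difference quotients bounded by $C\rho$. Summation by parts gives

$$
\frac d{ds}\|\rho f_s\|^2\le-\|\rho Af_s\|^2+C\|\rho\nabla f_s\|^2+C\|\rho f_s\|^2\le C\|\rho f_s\|^2 ,
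$$

where we used $\|\rho\nabla f_s\|^2\le C\|\rho f_s\|(\|\rho Af_s\|+\|\rho f_s\|)$. So $|\chi(x)|\le C\ell^{2+d/2}e^{Cs-|x|}$. In particular, the first bound also holds for $s\le1$ on $\Omega'$.

Multiply the two bounds, raised to the powers $1-1/R$ and $1/R$. Since $T/R\to0$, on $\Omega'$ we obtain

$$
|Af_s|\le C\,\Sigma\,\theta,\qquad 0\le s\le T.\tag{22}
$$

Itô's formula for $(X(t),f_{T-t})$ gives

$$
(X(T),f)=Z+\int_0^T(f_{T-t},dM^{\rm a})+\int_0^T(f_{T-t},dM^{\rm m})-\int_0^T(Af_{T-t},3pX^2+X^3)\,dt,
$$

where $Z$ is determined at time zero. Divide by $\sqrt{2\varepsilon}\,\ell^{-d/2}\Sigma$. By Eq. (4), the additive term becomes a standard normal variable independent of the past. On $\Omega'$, three other terms tend to zero:

- The left side does so because $\Sigma$ exceeds every power of $\ell$.
- The multiplicative term has mean square at most $\ell^{-2}(\ln\ell)^C$, by Eqs. (4), (6) and (22).
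- The nonlinear term has mean modulus at most $\ell^{d/2}\delta(\ln\ell)^C$, by Eqs. (21) and (22). This tends to zero because $d\le3$.

On $\Omega'$, the normal variable thus agrees, up to an error that vanishes in probability, with a quantity determined by the past. The conditional probability of landing within $\nu'$ of such a quantity is at most $\nu'$. Since $\nu'$ is arbitrary,

$$
P(\Omega')\to0.\tag{23}
$$

### C. Excluded interval

By Eqs. (6), (9) and (18), $\langle\psi^4+|\nabla\psi|^2\rangle\le C$. Along a subsequence, $(\psi(0),h)$ converges in law in $L^3_{\rm loc}\times\mathbb R$. The limit $u$ is a translation-invariant random field on $\mathbb R^d$ that solves $-\Delta u+W'(u)=h$.

Condition on the translation-invariant event $|h|<W'(K)$. There $|u|\le K$, because $n\to0$. So $u$ is smooth with bounded derivatives. Equation (23) gives, almost surely,

$$
\int\big[|\nabla\chi|^2+W''(u)\chi^2\big]\ge0\tag{24}
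$$

for $\chi=\Delta f$, with $f$ in a countable dense set of test functions. Such Laplacians are dense in $H^1(\mathbb R^d)$, so Eq. (24) holds on all of $H^1$.

We claim that $u$ is constant. The argument adapts the classical one for convex domains [22], with translation invariance in place of boundary conditions. For a bounded Lipschitz field $\chi$ that is jointly stationary with $u$, define

$$
\mathcal Q(\chi)=\langle|\nabla\chi|^2+W''(u)\chi^2\rangle .
$$

Inserting $\chi$ times a slowly varying cutoff in Eq. (24) and dividing by the volume shows that $\mathcal Q\ge0$.

A derivative $\zeta=\partial_ju$ solves $\Delta\zeta=W''(u)\zeta$, so $\mathcal Q(|\zeta|)=\mathcal Q(\zeta)=0$. Since $\mathcal Q(|\zeta|+t)\ge0$ for all real $t$, it follows that $\langle W''(u)|\zeta|\rangle=0$.

By Kato's inequality, $\Delta|\zeta|-W''(u)|\zeta|$ is a nonnegative measure. We have just shown that its mean is zero, so it vanishes. By the strong maximum principle, $\zeta$ is then identically zero or of one sign. The integral of $|\zeta|$ along a line in direction $j$ is therefore at most $2K$, and translation invariance forces $\zeta=0$.

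Thus $u$ is constant, and Eq. (24) gives $W''(u)\ge0$. Since $K$ is arbitrary, this holds almost surely. Finally, $\langle(\phi-\psi)^2\rangle\to0$ and $\langle[\psi(x)-\psi(x')]^2\rangle\le C|x-x'|^2$. These bounds transfer the conclusion to the values of $\phi$ at single sites.

**Result 2.** *Let $D\to\infty$ and $L/\sqrt D\to\infty$ in any manner. In particular, $L\to\infty$ may be taken first. For all $\nu>0$ and $s>0$, the stationary state of Eq. (1) satisfies*

$$
P(3\phi_i^2<\alpha-\nu)\to0,\qquad \max_{|i-j|\le s\sqrt D}\langle(\phi_i-\phi_j)^2\rangle\to0.\tag{25}
$$

For $\alpha>3\phi_0^2$, the conserved mean lies inside the excluded interval $|\phi|<\sqrt{\alpha/3}$, and

$$
\liminf\langle(\phi_i-\phi_0)^2\rangle\ge\alpha/3-\phi_0^2>0.\tag{26}
$$

Every configuration has mean $\phi_0$, and the fourth moment is bounded. A typical configuration therefore has a positive fraction of its sites on each side of the interval. These sites form domains much wider than $\sqrt D$.

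## V. Corrections to the strong coupling limit

We finally compute the fluctuations of the homogeneous phase in two situations:

(i) $\alpha<\frac34\phi_0^2$ in the limit, with any $L\ge\ell$;

(ii) $\phi_0\ne0$ and $\alpha\le\phi_0^2$ in the limit, with $\Lambda$ fixed.

Define $z$ with $r=3\phi_0^2-\alpha>0$, and now put $y=\phi-\phi_0$ and $w=y-z$. Then

$$
\dot w=-A[Aw+rw+3\phi_0y^2+y^3].
$$

The average of $\frac d{dt}\|w\|_{-1}^2$ vanishes. After substituting $y=w+z$, Young's inequality bounds the terms containing $z$ by $\nu(w^2+w^4)+C_\nu z^4$, for any $\nu>0$. With

$$
\Phi(w)=\|\nabla w\|^2+\int(rw^2+3\phi_0w^3+w^4),
$$

Eq. (9) therefore gives

$$
\Lambda^{-d}\langle\Phi(w)\rangle\le\nu\langle w^2+w^4\rangle+C_\nu\delta^2.\tag{27}
$$

In case (i), $9\phi_0^2<4r$, so $\Phi\ge C^{-1}\int(w^2+w^4)$.

In case (ii), the same inequality holds when $w$ is small in $H^{-2}$. To see this, suppose first that $\|\nabla w\|^2\ge\frac92\phi_0^2\|w\|^2$. The inequality then follows from $3\phi_0w^3\ge-\frac12w^4-\frac92\phi_0^2w^2$. Otherwise, interpolation gives $\|w\|\le C\|w\|_{H^{-2}}$. The Sobolev inequality gives $\int|w|^3\le C\|w\|^3$, so the cubic term is negligible.

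By Result 1 and Eq. (9), $w$ fails to be small with probability $O(\delta^2)$. On that event $\Phi\ge\frac12\int(w^2+w^4)-C$, which adds only $O(\delta^2)$ to Eq. (27).

In both cases we conclude that $\langle w^2+w^4\rangle\le C\delta^2$. Hence

$$
\langle y^2\rangle=\langle z^2\rangle+O(\delta^{3/2}),\qquad \langle|y|^3\rangle=O(\delta^{3/2}).
$$

In Eq. (8) we use

$$
\frac{\omega_k}{r+\ell^2\omega_k}=\frac1{\ell^2}\Big[1-\frac r{r+\ell^2\omega_k}\Big],\qquad
\frac1N\sum_k\Gamma_k=c_0\langle g^2\rangle=c_0\,g(\phi_0)^2+O(\delta).
$$

**Result 3.** *In cases (i) and (ii),*

$$
\langle(\phi_i-\phi_0)^2\rangle=\varepsilon G+\frac{2d\sigma^2c_0\,g(\phi_0)^2}{D}+O(\delta^{3/2}),\qquad
G=\frac1N\sum_{k\ne0}\frac1{r+\ell^2\omega_k}.\tag{28}
$$

For $\phi_0=0$, case (i) covers all $\alpha<0$. Uniformly in the size, the variance thus vanishes for $\alpha<0$, while by Eq. (26) it stays positive for $\alpha>0$. The threshold $a_c=-2d\sigma^2(c_0-c_1)$ is therefore sharp when $L\to\infty$ is taken before $D\to\infty$. In particular, for $a_c<a<0$ the separation is caused by the multiplicative noise.

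Now take $b=0$. The constant effective field of Ref. [5] is the mean chemical potential, for which we obtain

$$
h=\langle\phi^3\rangle-\alpha\phi_0=\phi_0\big[\phi_0^2-\alpha+3\langle y^2\rangle\big]+O(\delta^{3/2}).
$$

Reference [5] defines the transition point $a_T$ by the vanishing of $h$. Case (ii) covers every sequence $\alpha\to\phi_0^2$, so we can apply this criterion to the complete model at fixed $\Lambda$.

For $d=3$, $G=\mathcal W/D+O(D^{-3/2})$, where $\mathcal W=1.516\ldots$ is Watson's integral [23]. Hence

$$
a_T=\phi_0^2-6\sigma^2(c_0-c_1)+\frac3D\big[\mathcal W\varepsilon+6\sigma^2c_0\phi_0^2\big]+O(D^{-3/2}).\tag{29}
$$

For $d=2$, $G=(\pi D)^{-1}[\ln(8D/r)+O(\Lambda^{-2})+o(1)]$. Hence

$$
a_T=\phi_0^2-4\sigma^2(c_0-c_1)+\frac3D\Big[\frac\varepsilon\pi\ln\frac{4D}{\phi_0^2}+4\sigma^2c_0\phi_0^2+O(\Lambda^{-2})+o(1)\Big].\tag{30}
$$

For comparison, expanding the single-site distribution of Ref. [5] about its maximum gives

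$$
a_T^{\rm MF}=\phi_0^2-2d\sigma^2(c_0-c_1)+\frac3D\big[\varepsilon+2d\sigma^2(c_0-c_1)\phi_0^2\big]+\dots
$$

Mean-field theory underestimates the additive contribution by the factor $\mathcal W$ in three dimensions, and misses a logarithm in two. Its multiplicative contribution is correct only when $c_1=0$. Otherwise it is off by the factor $c_0/(c_0-c_1)$, which is about $2\lambda^2$ for Gaussian correlations of large range $\lambda$.

## VI. Conclusions

We have proved that multiplicative noise induces phase separation in the conserved Ginzburg–Landau lattice model at strong coupling, in two and three dimensions. Uniformly in the system size, the field avoids the spinodal interval of the effective potential, and the critical point is $a_c=-2d\sigma^2(c_0-c_1)$.

For sizes proportional to the interface width, we have obtained the stationary distribution to exponential accuracy, with no nondegeneracy assumption on the steady states. It yields the coexistence line, the surface tension and the common-tangent rule. It also shows that the mean-field line is exact at leading order, while Eqs. (29) and (30) show that the mean-field correction of order $1/D$ is not.

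All three results are asymptotic in $D$. Result 2 does not establish long-range order at a fixed $D$. The bulk values $\pm\sqrt\alpha$ are proved only when $L/\sqrt D$ is sent to infinity after $D$. Equations (29) and (30) locate the zero of the effective field, and we have not shown that this zero marks a singularity of the infinite system at finite $D$. These questions, and the reentrant transition predicted at large noise intensity [5], are not settled here.
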